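\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corol}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Rem}[Lemma]{Remark}
\newtheorem{Hyp}[Lemma]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbf A}
\def\SS{\mathbf S}
\def\kk{\mathbf k}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Regularity of bounded invariant sets]
{Regularity of bounded invariant sets in damped wave equations: the sharp growth exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\epsilon u_{tt}+u_t+\A u=f(x,u),\qquad \A u=\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i},
\]
with measurable coefficients and Dirichlet conditions, on an arbitrary open set $\Omega\subset\R^3$. If $f$ is locally Lipschitz in $u$ with cubic growth, we prove that every bounded invariant subset of $H^1_0(\Omega)\times L^2(\Omega)$ is bounded in $D(\A)\times H^1_0(\Omega)$, with an estimate independent of $\epsilon$. Neither compactness of the set nor differentiability of $f$ is required. We then prove that the exponent three is sharp. For every $p>3$ we construct an equation in a ball, with a smooth nonlinearity of growth $p$, which is globally well posed and whose compact global attractor is unbounded in $D(\A)\times H^1_0(\Omega)$.
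\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\R^3$, and consider the problem
\begin{equation}\label{eq}
\begin{aligned}
\epsilon u_{tt}+u_t+\A u&=f(x,u),&&x\in\Omega,\\
u&=0,&&x\in\partial\Omega,
\end{aligned}
\end{equation}
where $\A u=\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}$ is positive and selfadjoint. This equation has no smoothing effect in finite time. Nevertheless, a solution which stays bounded in $H^1_0(\Omega)\times L^2(\Omega)$ for all $t\in\R$ is often bounded in $D(\A)\times H^1_0(\Omega)$. We determine the growth rates of $f$ for which this holds with no smoothness assumption on $\Omega$ and on the coefficients.

For global attractors of dissipative equations with smooth data and at most cubic growth, results of this type are classical (see e.g. \cite{BV,GT,HR1,Z,PZ}). Hale and Raugel \cite{HR2} treated compact invariant sets of abstract evolution equations. The work closest to ours is that of Prizzi \cite{P}, who allows arbitrary domains, measurable coefficients and non-dissipative nonlinearities of cubic growth. He assumes that the invariant set is compact (or that the solution is uniformly continuous) and that $\partial_uf$ is locally H\"older continuous. His bound depends on $\epsilon$ and on a modulus of continuity, unless $\partial_{uu}f$ is Lipschitz continuous. In another direction, when Strichartz estimates are available the cubic restriction can be relaxed. For the Laplacian on a smooth bounded domain, Kalantarov, Savostianov and Zelik \cite{KSZ} proved regularity of the attractor for dissipative nonlinearities of quintic growth. It is therefore natural to ask whether the theorem of \cite{P} extends to the exponents $3<p\le5$.

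Our aim is twofold. In Theorem \ref{th1} we remove from the results of \cite{P} the compactness, the uniform continuity and the differentiability of $f$, and we obtain a bound which is always uniform in $\epsilon$. In Theorem \ref{th2} we show that in this generality no extension to any exponent $p>3$ is possible. This is so even if $\Omega$ is a ball, $f$ is smooth, $(a_{ij})$ is uniformly close to the identity, and the invariant set is the compact global attractor of a globally well posed equation. We know of no earlier example of this kind.

Here is an outline of the proofs. For Theorem \ref{th1} we write $u=\bar u+\tilde u$, where $\bar u(t)$ is the mean of $u$ over $[t-1,t]$. The equation shows that $\bar u$ is bounded in $D(\A)$, and the dissipation integral shows that $\tilde u$ is square integrable in time with values in $H^1_0(\Omega)$. This closes an energy estimate for the difference quotients of $u$. The use of the dissipation integral, and of splittings into a regular part and a part which is small in the mean, is familiar from \cite{BV,Z,PZ}; for difference quotients on attractors see \cite{CL}. The advantage of the time average is that it asks nothing of $f$.

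For Theorem \ref{th2} we construct a radial coefficient $a(x)$, invariant under the dilation $x\mapsto Nx$, such that $-\operatorname{div}(a\nabla\cdot)$ has radial eigenfunctions of frequency $\lambda N^k$ concentrated at $|x|\sim N^{-k}$. The remaining radial spectrum is absolutely continuous. We then choose $f$ so that the $N$-th harmonic of each mode excites the next one. Only a small fraction of the energy is passed on, but this fraction does not depend on $N$, so for large $N$ the amplitudes grow. Trapping by resonant oscillations of a coefficient goes back to von Neumann and Wigner \cite{NW}. Concentrated modes of rough operators were used to disprove linear estimates in \cite{SS,CZ,BP}. The idea of designing a nonlinearity that moves energy through the scales one step at a time is inspired by Tao \cite{Tao}.

Section 2 contains the hypotheses and the statements. Theorem \ref{th1} is proved in Section 3, and Theorem \ref{th2} in Sections 4 and 5. In Section 6 we apply Theorem \ref{th1} to the limit $\epsilon\to0$.

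\section{Notation, hypotheses and statements}

Our assumptions on $\A$ are those of \cite{P}.

\begin{Hyp}\label{hyp1}\
\begin{enumerate}
\item The matrix $(a_{ij}(x))$ is measurable and symmetric, and its eigenvalues lie in a fixed interval $[a_0,a_1]\subset\,]0,\infty[$.
\item The function $\beta$ is measurable, and for each $\nu>0$ there is $C_\nu$ such that $\int|\beta|u^2\le\nu\int|\nabla u|^2+C_\nu\int u^2$ on $H^1_0(\Omega)$.
\item For some $\ell_0>0$ and all $u\in H^1_0(\Omega)$,
\[
\|u\|_1^2:=\int_\Omega\Big(\sum_{ij}a_{ij}u_{x_i}u_{x_j}+\beta u^2\Big)dx\ge\ell_0\int_\Omega u^2\,dx .
\]
\end{enumerate}
\end{Hyp}

Then $\|\cdot\|_1$ is an equivalent norm on $H^1_0(\Omega)$, and $\A$ is the selfadjoint operator associated with it. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and we set
\[
Z_0:=H^1_0(\Omega)\times L^2(\Omega),\qquad Z_1:=D(\A)\times H^1_0(\Omega).
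\]

\begin{Hyp}\label{hyp2}
The function $f$ is measurable in $x$, $f(\cdot,0)\in L^2(\Omega)$, and
\[
|f(x,u_1)-f(x,u_2)|\le C_f(1+u_1^2+u_2^2)|u_1-u_2|
\]
for a.e. $x\in\Omega$ and all $u_1,u_2\in\R$.
\end{Hyp}

Let $\hat f(u)(x):=f(x,u(x))$. Under Hypothesis \ref{hyp2}, the map $\hat f\colon H^1_0\to L^2$ is Lipschitz on bounded sets, because $H^1_0\subset L^6$. The linear part of \eqref{eq} generates an exponentially decaying $C^0$-semigroup $\mathbf T(t)$ on $Z_0$, whose generator has domain $Z_1$. A \emph{solution} on an interval is a continuous $Z_0$-valued function $z=(u,u_t)$ such that
\begin{equation}\label{mild}
z(t)=\mathbf T(t-s)z(s)+\int_s^t\mathbf T(t-r)\big(0,\epsilon^{-1}\hat f(u(r))\big)\,dr,\qquad s\le t.
\end{equation}
It is \emph{full} if the interval is $\R$. A subset of $Z_0$ is \emph{invariant} if it is a union of orbits of full solutions.

\begin{Main}\label{th1}
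Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Let $\epsilon\in\,]0,1]$, and let $(u,u_t)$ be a solution on $]-\infty,T]$ with
\begin{equation}\label{R}
\sup_t\big(\|u(t)\|_1^2+\epsilon\|u_t(t)\|^2\big)\le R .
\end{equation}
Then $(u,u_t)$ is continuous into $Z_1$ and of class $C^1$ into $Z_0$, and
\[
\sup_{t\le T}\big(\|\A u\|^2+\|u_t\|_1^2+\epsilon\|u_{tt}\|^2\big)
+\int_{-\infty}^T\big(\|u_t\|_1^2+\|u_{tt}\|^2\big)dt\le\tilde R .
\]
Here $\tilde R$ is determined by $R$, $\|f(\cdot,0)\|$ and the constants in the two hypotheses. In particular, it is independent of $\epsilon$.
\end{Main}

\begin{Corol}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, every invariant set which is bounded in $Z_0$ is bounded in $Z_1$.\qed
\end{Corol}

\begin{Main}\label{th2}
Let $p>3$, $q>6$, $\delta\in\,]0,1[$ and $\epsilon\in\,]0,1]$. There exist a ball $\Omega$ centered at $0$, a radial function $a$, continuous outside $0$, with $|a-1|\le\delta$, and a function $f\in C^\infty(\overline\Omega\times\R)$ with
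\begin{equation}\label{growth}
|\partial_u^nf(x,u)|\le C_n(1+|u|)^{p-n},\qquad n=0,1,2,\dots,
\end{equation}
such that the following holds for $\A u=u/(4\epsilon)-\operatorname{div}(a\nabla u)$.
\begin{enumerate}
\item The map $\hat f\colon H^1_0(\Omega)\to L^2(\Omega)$ is bounded and globally Lipschitz, and \eqref{eq} generates a global semiflow on $Z_0$ with a compact global attractor $\mathcal A$.
\item There is a full solution in $\mathcal A$ with $\sup_t\|u(t)\|_{L^q}=\infty$, and $\mathcal A$ is not a bounded subset of $Z_1$.
\end{enumerate}
\end{Main}

\begin{Rem}
Theorem \ref{th2} shows that the cubic exponent is sharp in the class of equations considered in \cite{P}. The construction uses both the roughness of $a$ and the dependence of $f$ on $x$. We make no claim on supercubic nonlinearities which are independent of $x$, or on the supercubic case for the Laplacian in a rough domain.
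\end{Rem}

\section{Proof of Theorem 1}

We may take $T=0$. In this section $C$ and $c$ are positive constants with the same dependence as $\tilde R$. The following lemma replaces elliptic regularity; it is one step of Moser's iteration.

\begin{Lemma}\label{L12}
For $u\in D(\A)$ one has $\|u\|_{L^{12}}\le C\|\A u\|$.
\end{Lemma}
\begin{proof}
Let $u_n:=\min\{|u|,n\}$, $\varphi:=uu_n^2$ and $\psi:=uu_n$. Then $\varphi,\psi\in H^1_0(\Omega)$, $u\varphi=\psi^2$, and $\sum a_{ij}u_{x_i}\varphi_{x_j}\ge\frac34a_0|\nabla\psi|^2$. Testing $\A u$ with $\varphi$ gives
\[
\tfrac34a_0\|\nabla\psi\|^2\le\|\A u\|\,\|u\|_{L^6}^3+\int|\beta|\psi^2
\le\|\A u\|\,\|u\|_{L^6}^3+\tfrac14a_0\|\nabla\psi\|^2+C\|u\|_{L^4}^4 .
\]
Hence $\|\psi\|_{L^6}^2\le C\|\A u\|^4$. Now let $n\to\infty$.
\end{proof}

If $G$ is continuous into $L^2$ and $w$ is a mild solution of $\epsilon w_{tt}+w_t+\A w=G$, then
\begin{align}
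\frac d{dt}\,\frac12\big(\epsilon\|w_t\|^2+\|w\|_1^2\big)+\|w_t\|^2&=\langle G,w_t\rangle,\label{E1}\\
\frac d{dt}\Big(\epsilon\langle w_t,w\rangle+\frac12\|w\|^2\Big)+\|w\|_1^2&=\epsilon\|w_t\|^2+\langle G,w\rangle.\label{E2}
\end{align}
These identities are clear for classical solutions, and follow in general by approximating $G$ and the Cauchy data.

Let $F(x,u):=\int_0^uf(x,s)\,ds$. Since $u$ is continuous into $H^1_0$ and $C^1$ into $L^2$, the bounded function $\int F(x,u(t))\,dx$ has derivative $\langle\hat f(u),u_t\rangle$. So \eqref{E1} yields
\begin{equation}\label{diss}
\int_{-\infty}^0\|u_t\|^2\,dt\le C .
\end{equation}
For $0<h\le1$ put $d_h(t):=u(t)-u(t-h)$. By \eqref{diss},
\begin{equation}\label{dh}
\int_{-\infty}^0\|d_h\|^2\,dt\le Ch^2,\qquad\int_{-\infty}^0\|\partial_td_h\|^2\,dt\le C .
\end{equation}

\begin{Lemma}\label{split}
Let $\bar u(t):=\int_0^1u(t-h)\,dh$ and $\tilde u:=u-\bar u$. Then
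\[
\sup_{t\le0}\|\bar u(t)\|_{L^{12}}\le C,\qquad\int_{-\infty}^0\|\tilde u\|_1^2\,dt\le C .
\]
\end{Lemma}
\begin{proof}
Integrating the equation in $H^{-1}(\Omega)$ over $[t-1,t]$, we get
\[
\A\bar u(t)=\int_{t-1}^t\hat f(u(s))\,ds-d_1(t)-\epsilon\,\partial_td_1(t).
\]
The right hand side is bounded in $L^2$, so Lemma \ref{L12} gives the first estimate. Next, $d_h$ solves the linear equation with $\|G\|\le C\|d_h\|_1$, whence $\langle G,d_h\rangle\le\frac12\|d_h\|_1^2+C\|d_h\|^2$. We integrate \eqref{E2} with $w=d_h$. The boundary terms are bounded by \eqref{R}, so \eqref{dh} gives $\int_{-\infty}^0\|d_h\|_1^2\,dt\le C$. Since $\tilde u=\int_0^1d_h\,dh$, the second estimate follows.
\end{proof}

Now fix $h$ and let $w:=d_h/h$. This function solves the linear equation with
\[
|G|\le C_f\big(1+u(t)^2+u(t-h)^2\big)|w| .
\]
Put $M(t):=\|\tilde u(t)\|_1^4+\|\tilde u(t-h)\|_1^4$. By Lemma \ref{split} and \eqref{R}, $\int_{-\infty}^0M\,dt\le C$. We have
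\[
\|\bar u^2w\|^2\le\|\bar u\|_{L^{12}}^4\|w\|_{L^3}^2\le C\|w\|\,\|w\|_1,\qquad
\|\tilde u^2w\|^2\le C\|\tilde u\|_1^4\|w\|_1^2,
\]
and therefore
\begin{equation}\label{G}
\|G\|^2\le\tfrac1{16}\|w\|_1^2+C\|w\|^2+CM(t)\|w\|_1^2 .
\end{equation}
The function
\[
E:=\tfrac12\epsilon\|w_t\|^2+\tfrac12\|w\|_1^2+\tfrac14\big(\epsilon\langle w_t,w\rangle+\tfrac12\|w\|^2\big)
\]
is comparable to $\epsilon\|w_t\|^2+\|w\|_1^2$, uniformly in $\epsilon$. By \eqref{E1} and \eqref{E2},
\[
E'+\tfrac12\|w_t\|^2+\tfrac14\|w\|_1^2\le2\|G\|^2+\|w\|^2 .
\]
Inserting \eqref{G}, we obtain
\begin{equation}\label{gron}
E'+cE+c\big(\|w_t\|^2+\|w\|_1^2\big)\le CM(t)E+C\|w\|^2 .
\end{equation}
The integrals of $M$ and $\|w\|^2$ are bounded independently of $h$. Gronwall's lemma gives $E(t)\le Ce^{-c(t-s)}E(s)+C$ for $s\le t$. Since $E(s)\le Ch^{-2}$, we can let $s\to-\infty$, and we find $E(t)\le C$. Integrating \eqref{gron} now gives
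\begin{equation}\label{quot}
\sup_{t\le0}\big(\epsilon\|w_t\|^2+\|w\|_1^2\big)+\int_{-\infty}^0\big(\|w_t\|^2+\|w\|_1^2\big)dt\le C .
\end{equation}

Thus $z=(u,u_t)$ is Lipschitz into the Hilbert space $Z_0$, and $\hat f(u(\cdot))$ is Lipschitz into $L^2$. At almost every $s$ the function $z$ is differentiable, and then $z(s)\in Z_1$ by \eqref{mild}. A mild solution with initial value in the domain of the generator and with a $W^{1,1}$ forcing term is a classical solution \cite[Prop.~4.1.6]{CH}. So $z$ is continuous into $Z_1$ and $C^1$ into $Z_0$. We let $h\to0$ in \eqref{quot} and use $\A u=\hat f(u)-u_t-\epsilon u_{tt}$. Theorem \ref{th1} is proved.

\section{Proof of Theorem 2: the linear operator}

Given a bounded continuous function $b$ on $]0,\infty[$, put $m(y):=y^2e^{2b(y)}$. Define a radial coordinate $y$ on $\R^3$ and a coefficient $a$ by
\[
|x|^3=3\int_0^ym(s)\,ds,\qquad a(x):=\big(m(y)/|x|^2\big)^2 .
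\]
Then $a|\nabla y|^2=1$, and $a\to1$ uniformly as $\sup|b|\to0$. We regard radial functions as functions of $y$, and a prime on them denotes $d/dy$. Dropping a factor $4\pi$, the radial part of $L^2(\R^3)$ is $H:=L^2(m\,dy)$, whose norm and scalar product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. On $H$ the operator $-\operatorname{div}(a\nabla\cdot)$ has quadratic form $\|v'\|^2$ and acts as
\[
Lv=-m^{-1}(mv')'.
\]
Fix an integer $N\ge12$. For a large parameter $\lambda$ we write $\lambda_k:=\lambda N^k$, $k\in\Z$. The symbol $o(1)$ refers to $\lambda\to\infty$.

\begin{Prop}\label{op}
For every sufficiently large $\lambda$ one can choose $b$ and a real function $\phi\in D(L)$, with $L\phi=\lambda^2\phi$, so that:
\begin{enumerate}
\item $b(Ny)=b(y)$, $b=0$ on $[2,N]$, and $\sup|b|=o(1)$;
\item $y\phi(y)=\sin\lambda y+o(1)$ uniformly on $[2,N^2]$, $\sup|\phi|$ is bounded independently of $\lambda$, and
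\begin{equation}\label{tail}
|\phi(y)|\le\lambda^{-1}(1+y)^{-3}\quad\text{if $y\le1$ or $y\ge2N^2$;}
\end{equation}
\item the orthogonal complement in $H$ of the eigenfunctions $\phi(N^k\cdot)$, $k\in\Z$, is the absolutely continuous subspace of $L$.
\end{enumerate}
\end{Prop}

Fix $\sigma\in C_c^\infty(]1,2[)$ with $\sigma\ge0$ and $\int\sigma=1$. Let $\Theta:=(\log\lambda)^2$, and let $\gamma\in[-\frac12,\frac12]$ be a parameter. Set
\[
c_0:=-e^{i\gamma},\qquad c_j:=1\ \ (j\ge2),\qquad c_j:=0\ \ (j=1\text{ or }j<0).
\]
We define $b$ by $b(Ny)=b(y)$ and
\begin{equation}\label{b}
b(y):=\Theta\sigma(y)\sum_{j\ge0}\lambda_j^{-1}\im\big(c_je^{2i\lambda_jy}\big),\qquad1\le y\le N .
\end{equation}
Property (1) is then clear. With a real solution of
\begin{equation}\label{ode}
(mv')'+\omega^2mv=0,\qquad\omega>0,
\end{equation}
we associate the complex amplitude $\xi(y):=ye^{b(y)-i\omega y}(v'/\omega+iv)$.

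\begin{Lemma}\label{cell}
Let $d>0$, and let $\omega$ be large, depending on $d$. Assume that for each $j\in\Z$ either $\omega=\lambda_j$ or $|\omega-\lambda_j|\ge d\omega$. Put $c:=c_j$ if $\omega=\lambda_j$ for some $j$, and $c:=0$ otherwise. Then for every nonzero real solution of \eqref{ode} there is $\eta=|\eta|e^{i\vartheta}\in C^1([1,N])$ such that $\eta=(1+O(\omega^{-1/2}))\xi$ and
\begin{equation}\label{polar}
(\log|\eta|)'+i\vartheta'=-\Theta\sigma c\,e^{-2i\vartheta}+O(\omega^{-1/2}).
\end{equation}
All bounds are uniform in $\gamma$ and in large $\lambda$.
\end{Lemma}
\begin{proof}
Write $b=b_1+b_2$, where $b_1$ contains the terms of \eqref{b} with $\lambda_j\le\omega^2$. If $\omega^2<\lambda$, then $b_1=0$, $c=0$ and $|b_2|\le C\lambda^{-3/4}$. Otherwise $\Theta\le4\log^2\omega$, the sum $b_1$ has $O(\log\omega)$ terms, and $|b_2|\le C\Theta\omega^{-2}$. In both cases $|b_2|\le C\omega^{-3/2}$, and $B:=1/y+b_1'$ is $O(\log^3\omega)$.

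The functions $P:=mv'/(\omega ye^{b_1})$ and $V:=ye^{b_1}v$ satisfy
\[
P'=-\omega e^{2b_2}V-BP,\qquad V'=\omega e^{-2b_2}P+BV .
\]
Hence $\xi_1:=e^{-i\omega y}(P+iV)=(1+O(\omega^{-3/2}))\xi$ satisfies
\[
\xi_1'=-Be^{-2i\omega y}\,\overline{\xi_1}+O(\omega^{-1/2})|\xi_1| .
\]
Let $Q(y):=\int_1^y(B(s)e^{-2i\omega s}-\Theta\sigma(s)c)\,ds$. We have
\[
b_1'=\Theta\sigma\sum\big(c_je^{2i\lambda_jy}+\overline{c_j}e^{-2i\lambda_jy}\big)+\Theta\sigma'\sum\lambda_j^{-1}\im\big(c_je^{2i\lambda_jy}\big).
\]
In the integrand of $Q$, the non-oscillating term coming from the first sum cancels, and the one coming from the second sum is $O(\Theta/\omega)$. Integrating all other terms by parts, we get $Q=O(\omega^{-1}\log^3\omega)$. As in \cite{HL}, set $\eta:=\xi_1+Q\overline{\xi_1}$. Then
\[
\eta'=-\Theta\sigma c\,\overline{\xi_1}+Q\overline{\xi_1'}+O(\omega^{-1/2})|\xi_1|=-\Theta\sigma c\,\overline\eta+O(\omega^{-1/2})|\eta| ,
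\]
which is \eqref{polar}.
\end{proof}

We call $[N^j,N^{j+1}]$ the $j$-th cell. If $v$ solves \eqref{ode}, then $v(N^j\cdot)$ solves \eqref{ode} with frequency $\omega N^j$, and its amplitude is $N^{-j}\xi(N^j\cdot)$. So Lemma \ref{cell} describes $\xi$ in the $j$-th cell. For $\omega=\lambda$ it applies there with $d=\frac12$, $c=c_j$ and errors $O(\lambda_j^{-1/2})$, as soon as $\lambda_j$ is large.

\begin{proof}[Proof of Proposition \ref{op}]
\emph{The solution regular at $0$.} Let $\omega=\lambda$, and let $v_-$ solve the Volterra equation
\[
v(y)=\lambda-\lambda^2\int_0^y\frac1{m(s)}\int_0^sm(r)v(r)\,dr\,ds .
\]
Since $\sup|b|\to0$, the function $\lambda^{-1}v_-(s/\lambda)$ tends to $s^{-1}\sin s$ in $C^1$ on bounded intervals. Thus $\xi(s/\lambda)\to1-e^{-is}s^{-1}\sin s$. Given a large $T$, choose $j<0$ with $T\le\lambda_j<NT$, and apply Lemma \ref{cell} in the cells $j,\dots,-1$. This gives $\xi=1+O(T^{-1/2})+o(1)$ on $[N^j,1]$. Consequently $|v_-|\le C\lambda$ on $]0,1]$ and, $T$ being arbitrary, $\xi(1)=1+o(1)$.

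In the cell $0$, the angle $\theta:=2\vartheta-\gamma$ satisfies
\[
\theta'=-2\Theta\sigma\sin\theta+o(1),\qquad(\log|\eta|)'=\Theta\sigma\cos\theta+o(1),
\]
and $|\theta(1)|\le\frac12+o(1)$. It follows that $|\theta|\le1$ in the whole cell, and that $|\theta|\le e^{-\Theta}+o(1)$ on $[2,N]$. Therefore
\begin{equation}\label{left}
\arg\xi(N)=\gamma/2+o(1),\qquad|\xi(N)|\ge\tfrac12e^{\Theta/2}.
\end{equation}
Moreover $|\xi|\le2|\xi(N)|$ on $[1,N]$, and $\xi=(1+o(1))\xi(N)$ on $[2,N]$.

\emph{The solution decaying at $\infty$.} For $n\ge3$ consider the solution with $\xi(N^n)>0$ and $|\xi(N)|=1$. In the cell $j\ge1$ we have $\vartheta'=c_j\Theta\sigma\sin2\vartheta+O(\lambda_j^{-1/2})$. When $y$ decreases, the first term drives small values of $\vartheta$ towards $0$. The errors add up to $O(\lambda^{-1/2})$, so $\arg\xi=O(\lambda^{-1/2})$ on $[N,N^n]$. The real part of \eqref{polar} now gives, for $N\le y\le N^n$,
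\begin{equation}\label{right}
\begin{gathered}
|\xi(y)|\le2,\qquad\xi(y)=1+o(1)\quad\text{if }y\le N^2,\\
|\xi(y)|\le2e^{-(j-1)\Theta/2}\quad\text{if }y\ge2N^j,\ j\ge2 .
\end{gathered}
\end{equation}
Letting $n\to\infty$ along a subsequence, we get a solution $v_+$ satisfying \eqref{right} on $[N,\infty[$. Two solutions with $\xi\to0$ have zero Wronskian. So $v_+$ is the only solution with $\xi\to0$, $|\xi(N)|=1$ and $\re\xi(N)>0$. Since \eqref{right} is uniform in $\gamma$, this uniqueness implies that its amplitude at $N$ is continuous in $\gamma$.

\emph{Matching.} By \eqref{left} and \eqref{right}, the arguments at $N$ of the amplitudes of $v_-$ and $v_+$ differ by $\gamma/2+o(1)$. This difference is continuous in $\gamma$, so it vanishes for some $\gamma\in[-\frac12,\frac12]$. We fix this value and set $\phi:=v_+$, which is now a multiple of $v_-$. Then $|\phi|\le C\lambda e^{-\Theta/2}$ on $]0,1]$. Since $e^{-\Theta/2}$ decays faster than any power of $\lambda$, property (2) holds. Also $\phi,\phi'\in H$ and $m\phi'\to0$ at $0$, so $\phi\in D(L)$.

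\emph{The remaining spectrum.} Let $\omega$ range in a compact interval of $]0,\infty[$ containing no $\lambda_k$. Lemma \ref{cell} applies with $c=0$ in all distant cells, and the errors are summable. Hence the fundamental matrix of \eqref{ode}, in the variables $\mathbf v:=ye^b(v'/\omega,v)$, is bounded on $[1,\infty[$ together with its inverse, uniformly in $\omega$.

Let $F\in H$ be supported in $[1/Y,Y]$, and let $v:=(L-\omega^2-i\tau)^{-1}F$ with $0<\tau\le1$. Variation of constants and Gronwall's lemma give $|\mathbf v(Y)|\le C|\mathbf v(y)|$ for $Y\le y\le Y+1/\tau$, with $C$ independent of $\omega$ and $\tau$. Also $\tau\|v\|^2\le|\langle v,F\rangle|$ and $\|v'\|^2\le\omega^2\|v\|^2+|\langle v,F\rangle|$. Therefore
\[
|\mathbf v(Y)|^2\le C\tau\big(\|v\|^2+\|v'\|^2\big)\le C|\langle v,F\rangle|\le C\big(1+|\mathbf v(Y)|\big).
\]
The last inequality is obtained by solving the differential equation from $Y$ back to $1/Y$. Thus $\langle v,F\rangle$ is bounded uniformly in $\omega$ and $\tau$. By Stone's formula, the spectral measure of $F$ has a bounded density on the corresponding open interval.

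Such functions $F$ are dense in $H$. So the singular spectrum of $L$ lies in the countable set $\{0\}\cup\{\lambda_k^2\}$, and it is pure point. Clearly $0$ is not an eigenvalue. Each $\lambda_k^2$ is simple, because a second solution of \eqref{ode} is of order $1/y$ at $0$ and has $\|v'\|=\infty$. This proves (3).
\end{proof}

\section{Proof of Theorem 2: the cascade}

We may assume $q\le12$. We shall work with the equation
\begin{equation}\label{mu}
(\partial_t+\mu)^2u-\operatorname{div}(a\nabla u)=f(x,u)\quad\text{in }\Omega:=\{y<\mu^{-2}+10\},
\end{equation}
with Dirichlet conditions and small $\mu>0$. In the variables $2\mu\epsilon t$ and $2\mu\sqrt\epsilon\,x$, and after division by $4\mu^2\epsilon$, it takes the form required in Theorem \ref{th2}.

Put
\[
K:=400,\qquad\rho:=10^{-4},\qquad\alpha:=\rho N^{1/2},\qquad\kappa:=\rho^2/N .
\]
Since $p>3$ and $q>6$, we can fix a multiple $N$ of $4$ so large that
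\begin{equation}\label{N}
\alpha\ge2,\qquad\alpha^{p-1}\ge N,\qquad\alpha^q>N^3 .
\end{equation}
We shall take $\lambda\in\frac\pi2+2\pi\mathbb N$ large, with $a$ and $\phi$ given by Proposition \ref{op}, and then $\mu$ small depending on $\lambda$. Constants $C$ are independent of $\lambda$ and $\mu$, and constants $C_\lambda$ are independent of $\mu$. Note that $C^{-1}\le\|\phi\|\le C$.

\subsection*{Linear estimates}
Let $\Lambda:=L^{1/2}$. Let $\dot H$ be the radial homogeneous Sobolev space, with norm $\|v'\|=\|\Lambda v\|$. For $y>0$ there is $\kk_y\in H$ such that $v(y)=\langle\Lambda v,\kk_y\rangle$ on $\dot H$. The map $y\mapsto\kk_y$ is continuous, and $\|\kk_y\|^2=\int_y^\infty m^{-1}$.

Let $L_\Omega$ be the radial Dirichlet operator in $\Omega$; functions on $\Omega$ are extended by zero. For $v\in D(L_\Omega)$ we have $mv'(y)=-\int_0^ymL_\Omega v$ in $\Omega$. Hence
\begin{equation}\label{rad}
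\begin{gathered}
|v(y)|\le Cy^{-1/2}\|v'\|,\qquad|v'(y)|\le Cy^{-1/2}\|L_\Omega v\|,\\
\sup|v|\le C\|v'\|^{1/2}\|L_\Omega v\|^{1/2}.
\end{gathered}
\end{equation}
The first inequality holds on all of $\dot H$, and the third follows from the first two.

Set $\SS(t):=e^{-\mu t}L_\Omega^{-1/2}\sin(tL_\Omega^{1/2})$ and $\SS_\infty(t):=e^{-\mu t}\Lambda^{-1}\sin(t\Lambda)$. For radial $F$ in $L^2(\Omega)$ and in $H^1_0(\Omega)$, respectively,
\begin{equation}\label{en}
\|(\SS(t)F)'\|\le e^{-\mu t}\|F\|,\qquad\|L_\Omega\SS(t)F\|\le e^{-\mu t}\|F'\| .
\end{equation}
The speed of propagation in $y$ is $1$. So if $F$ is supported in $\{y\le10\}$, then $\SS(t)F=\SS_\infty(t)F$ for $0\le t\le\mu^{-2}$. For a family $F(s)$ of such functions we get
\begin{equation}\label{ball}
\int_0^\infty\|(\SS(s)-\SS_\infty(s))F(s)\|_{\dot H}\,ds\le2\mu^{-1}e^{-1/\mu}\sup_s\|F(s)\| .
\end{equation}

\subsection*{The nonlinearity}
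Fix a smooth function $\Gamma$ with $\Gamma(r)=0$ for $r\le1$, $\Gamma(r)=K$ for $r\ge2$, and $0\le\Gamma'\le2K$. We denote by $[\,\cdot\,]$ the mean over $\theta\in[0,2\pi]$.

\begin{Lemma}\label{abel}
There is $g\in C_c^\infty(\R)$, vanishing on $]-\infty,1]$, such that $[g(r\cos\theta)\cos N\theta]=\Gamma(r)$ for $0\le r\le3K$.
\end{Lemma}
\begin{proof}
Let $T_ng(r):=[g(r\cos\theta)\cos n\theta]$ for $r\ge0$. Differentiation and integration by parts give
\begin{equation}\label{Tn}
\begin{aligned}
(T_ng)'&=[g'(r\cos\theta)\cos\theta\cos n\theta],\\
\tfrac nr\,T_ng&=[g'(r\cos\theta)\sin\theta\sin n\theta].
\end{aligned}
\end{equation}
We claim that $T_ng=G$ is always solvable in the class of smooth functions vanishing up to $1$. For $n=0$ this is Abel's equation, with solution $g(s)=2\frac d{ds}\big(s\int_0^{\pi/2}G(s\cos\theta)\cos\theta\,d\theta\big)$. By \eqref{Tn}, $(T_ng)'+\frac nrT_ng=T_{n-1}(g')$. So for $n\ge1$ it suffices to solve $T_{n-1}(g')=G'+\frac nrG$, and the claim follows by induction. Finally we cut off $g$ beyond $3K$.
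\end{proof}

Let $z=re^{i\vartheta}$ with $r\le3K$, let $w\in\mathbb C$, and write $we^{-iN\vartheta}=w_1+iw_2$. By \eqref{Tn} and parity,
\begin{equation}\label{means}
\begin{aligned}
\big[e^{-iN\theta}g(\re(ze^{i\theta}))\big]&=\Gamma(r)e^{iN\vartheta}=:\Phi(z),\\
\big[e^{-i\theta}g'(\re(ze^{i\theta}))\re(we^{iN\theta})\big]&=e^{i\vartheta}\big(w_1\Gamma'(r)+iw_2N\Gamma(r)/r\big).
\end{aligned}
\end{equation}

Put $\varpi(\tau):=\alpha\sin(N\tau)/(N\cos\tau)$ for $|\tau|\le1$. For small $\varsigma>0$ choose an odd function $\chi^0\in C_c^\infty(]-\varsigma,\varsigma[)$ with $\chi^0\varpi\ge0$ and $\int\chi^0\varpi=1$. Then $\int\chi^0=0$ and $\int|\chi^0|\varpi^2\le\max_{|\tau|\le\varsigma}|\varpi|$. By Taylor's formula we can fix $\varsigma$, independently of $\lambda$, so that $|\varpi|\le1/100$ on $[-\varsigma,\varsigma]$ and
\begin{multline}\label{dipole}
\Big|\int\chi^0\varpi\,g(X+\varpi Y)\,d\tau-g(X)\Big|\\
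+\Big|\int\chi^0g(X+\varpi Y)\,d\tau-g'(X)Y\Big|\le\frac1{200N}
\end{multline}
for all $X\in\R$ and $|Y|\le3K$.

For $k\in\Z$ define
\[
e_k(y):=\alpha^k\phi(N^ky),\qquad D_k:=N^{-k}[5-\lambda^{-1},5+\lambda^{-1}].
\]
Then $Le_k=\lambda_k^2e_k$ and $\lambda_k\|e_k\|^2=\kappa^k\lambda\|\phi\|^2$. On $D_0$ we write $y=5+\tau/\lambda$. By Proposition \ref{op} and the choice of $\lambda$ and $N$,
\begin{equation}\label{D0}
\phi=\tfrac15\cos\tau+o(1)\ge\tfrac1{10},\qquad e_1/e_0=\varpi(\tau)+o(1)\qquad\text{on }D_0 .
\end{equation}
Since $2\le\alpha\le\alpha/\kappa\le N^2$, estimate \eqref{tail} gives
\begin{equation}\label{off}
(1+\kappa^{-n})|e_n/e_0|\le C\lambda^{-1}2^{-|n|}\quad\text{on }D_0,\qquad n\in\Z\setminus\{0,1\}.
\end{equation}
Let $\chi(y):=\lambda y^{-2}\chi^0(\lambda(y-5))$, so that $\chi m\,dy=\chi^0d\tau$. We set
\begin{gather*}
\mathfrak f(y,u):=\kappa\lambda\|\phi\|^2\,\frac{\chi(y)}{\phi(y)}\,g\Big(\frac u{\phi(y)}\Big),\\
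f_k(y,u):=\mu(N\alpha)^k\,\mathfrak f(N^ky,\alpha^{-k}u),\qquad f^c:=\sum_{k\ge0}f_k .
\end{gather*}
The function $f_k$ is smooth, also in the variable $x$, because $b=0$ near $D_k$. It is supported where $y\in D_k$ and $\alpha^k/10\le u\le C\alpha^k$. So the sum is finite for bounded $u$, and $f^c$ is smooth. Since $|\partial_u^nf_k|\le C_{\lambda,n}N^k\alpha^{k(1-n)}$, \eqref{N} shows that $f^c$ satisfies \eqref{growth}. Moreover
\begin{equation}\label{fk}
\big\|\sup_u|f_k(\cdot,u)|\big\|\le C\mu\lambda^{3/2}\rho^k,\qquad|\partial_uf^c|\le C_\lambda/|x| .
\end{equation}
By Hardy's inequality, $\hat f^c\colon H^1_0(\Omega)\to L^2(\Omega)$ is bounded and globally Lipschitz.

\subsection*{A bounded full solution}
The cascade will be started by switching off a force $-\chi_*$ located near $y=9$. Given $\chi_*\in C_c^\infty(]8,10[)$, define $U_0(t):=-\cos(t\Lambda)L^{-1}\chi_*\in\dot H$, that is,
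\begin{equation}\label{U0}
U_0(t,y)=-\int\chi_*(s)\,\langle\cos(t\Lambda)\kk_s,\kk_y\rangle\,m(s)\,ds .
\end{equation}

\begin{Lemma}\label{source}
For large $\lambda$ there exist $t_1\ge1$, $\nu>0$, a closed interval $S$ centered at $9$ of length at most $\lambda^{-2}$, and a smooth $\chi_*\ge0$ supported in its interior, such that $\langle\chi_*,\phi\rangle=K\lambda^2\|\phi\|^2$ and, for $y\in S$ and $\theta\in[0,1]$,
\[
\theta U_0(t,y)-U_0(0,y)\ge\begin{cases}\nu&\text{if }t\ge1/8,\\ C^{-1}\lambda^2&\text{if }t\ge t_1.\end{cases}
\]
\end{Lemma}
\begin{proof}
Let $J(t):=\langle\cos(t\Lambda)\kk_9,\kk_9\rangle$, so that $J(0)=\frac19+o(1)$. The point part of the spectral measure of $\kk_9$ has mass
\[
\sum_l\frac{e_l(9)^2}{\lambda_l^2\|e_l\|^2}=\sum_l\frac{N^l\phi(9N^l)^2}{\lambda^2\|\phi\|^2}\le C\lambda^{-2},
\]
and the rest is absolutely continuous. Hence $J(t)<J(0)$ for $t>0$. By the Riemann--Lebesgue lemma there is $t_1\ge1$ such that $J(t)\le J(0)/2$ for $t\ge t_1$. So there is $\nu'\in\,]0,J(0)/8]$ with $J(t)\le J(0)-3\nu'$ for all $t\ge1/8$.

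Choose $S$ so short that the scalar product in \eqref{U0} differs from $J(t)$ by at most $\nu'$, for all $t$ and all $s,y\in S$. Take any $\chi_*$ with the stated support, sign and normalization. Since $\phi=\frac19+o(1)$ on $S$, its mass $M:=\int\chi_*m\,dy$ is comparable to $\lambda^2$. The quantity to be estimated is at least $M(J(0)-\theta J(t)-2\nu')$. This is at least $M\nu'$ for $t\ge1/8$, and at least $MJ(0)/4$ for $t\ge t_1$.
\end{proof}

Fix a smooth nondecreasing $h_1$ with $h_1(t)=e^t$ for $t\le-1$ and $h_1(t)=1$ for $t\ge0$. Put $h(t):=h_1(t/\mu)$ and
\[
U(t):=-\int_{\max\{t,0\}}^\infty\SS(s)\chi_*\,ds,\qquad u^*(t):=\int_\R U(s)h'(t-s)\,ds .
\]
For $t\le0$ we have $U(t)=-\psi$, where $\psi:=(L_\Omega+\mu^2)^{-1}\chi_*$ is nonnegative by the maximum principle. For $t\ge0$, $U$ is the solution of the homogeneous equation with data $(-\psi,0)$. Therefore
\begin{equation}\label{ustar}
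(\partial_t+\mu)^2u^*+L_\Omega u^*=-(1-h(t))\chi_*,\qquad t\in\R .
\end{equation}
The map $u^*\colon\R\to D(L_\Omega)$ is smooth. By \eqref{ustar}, $u^*$ is then smooth in $(t,y)$ for $2<y<N$, where $m=y^2$.

\begin{Lemma}\label{lin}
For small $\mu$ the following hold.
\begin{enumerate}
\item $\|(u^*)'\|+\|L_\Omega u^*\|\le C_\lambda$ and $\sup_y|u^*-U|\le C_\lambda\mu$ for all $t$.
\item $\sup_{t\ge0}\|U(t)-e^{-\mu t}U_0(t)\|_{\dot H}\to0$ as $\mu\to0$.
\item $u^*_t>0$ on $]-\infty,1/8]\times S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $t\ge0$ and $\omega>0$,
\[
\omega^2\int_t^\infty e^{-\mu s}\frac{\sin s\omega}\omega\,ds=e^{-\mu t}\,\frac{\omega^2\cos t\omega+\mu\omega\sin t\omega}{\omega^2+\mu^2}.
\]
This has modulus at most $1$, and it differs from $e^{-\mu t}\cos t\omega$ by at most $\mu(\omega^2+\mu^2)^{-1/2}$. Since $\Lambda^{-1}\chi_*\in H$, (2) follows from \eqref{ball} and dominated convergence. It also follows that $\|U'\|+\|L_\Omega U\|\le C_\lambda$. By \eqref{en} and \eqref{rad} we have $|U_t|\le C_\lambda$, and (1) follows.

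For $0\le s\le1$ and $y\in S$, finite propagation speed and d'Alembert's formula give
\[
(\SS(s)\chi_*)(y)=\frac{e^{-\mu s}}{2y}\int_{y-s}^{y+s}r\chi_*(r)\,dr .
\]
This is nonnegative, and at least $1$ for $s\in[\frac14,\frac12]$. Since $u^*_t(t)=\int_0^\infty h'(t-s)\SS(s)\chi_*\,ds$, we get for $t\le1/8$ and small $\mu$
\[
u^*_t(t,y)\ge e^{t/\mu}\big(e^{-1/(4\mu)}-e^{-1/(2\mu)}-C_\lambda e^{-1/\mu}\big)>0 .\qedhere
\]
\end{proof}

For $t\le0$ we have $u^*\le C_\lambda\mu<1/10$, so $\hat f^c(u^*)=0$. Let $u:=u^*$ for $t\le0$, and continue $u$ for $t\ge0$ as the solution of \eqref{mu} with $f=f^c$. This solution is global, and it is radial by uniqueness. Then
\begin{equation}\label{u}
(\partial_t+\mu)^2u+L_\Omega u=\hat f^c(u)-(1-h(t))\chi_*,\qquad t\in\R,
\end{equation}
and $(u,u_t)$ is bounded in $Z_0$ on $\R$. For $t\ge0$,
\[
u=u^*+\sum_{j\ge0}u_j,\qquad u_j(t):=\int_0^t\SS(t-s)F_j(s)\,ds,\qquad F_j:=\hat f_j(u).
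\]
By \eqref{en} and \eqref{fk},
\begin{equation}\label{uj}
\|u_j'(t)\|\le C\lambda^{3/2}\rho^j(1-e^{-\mu t}).
\end{equation}
The next lemma turns \eqref{u} into an autonomous equation.

\begin{Lemma}\label{auto}
For large $\lambda$ and small $\mu$ there is $f_*\in C_c^\infty(]8,10[\,\times\R)$ such that $f_*(y,u(t,y))=-(1-h(t))\chi_*(y)$ for all $t$ and $y$.
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{noreturn}
u(t,y)>u(0,y)\qquad\text{for }t>0,\ y\in S .
\end{equation}
For $t\le1/8$ we have $u=u^*$ on $S$ by finite propagation speed, and Lemma \ref{lin}(3) applies. For $t\ge1/8$, Lemma \ref{lin} and \eqref{uj} give
\[
u(t,y)-u(0,y)\ge e^{-\mu t}U_0(t,y)-U_0(0,y)-C\lambda^{3/2}(1-e^{-\mu t})-r_\mu,
\]
where $r_\mu\to0$ as $\mu\to0$. We use Lemma \ref{source}. For $t\ge t_1$ the right hand side is positive because $\lambda^2$ dominates $\lambda^{3/2}$. For $t\le t_1$ it is positive when $\mu$ is small. This proves \eqref{noreturn}.

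Let $w:=u+\psi$. For $t\le-\mu$ the definition of $u^*$ gives $w=e^{t/\mu}\psi_1(y)=h(t)\psi_1(y)$, where $\psi_1$ is smooth on $S$, and positive there by Lemma \ref{lin}(3). For $y\in S$, the map $t\mapsto w(t,y)$ is a diffeomorphism from $]-\infty,1/8[$ onto $]0,w(1/8,y)[$. So the formula $\mathcal H(y,w(t,y)):=h(t)$, $t<1/8$, defines a smooth function $\mathcal H(y,s)$. It equals $s/\psi_1(y)$ for $s\le w(-\mu,y)$, and it equals $1$ for $s\ge w(0,y)$. These two formulas extend it smoothly to $S\times\R$. By \eqref{noreturn}, $\mathcal H(y,w(t,y))=h(t)$ for all $t\in\R$. Since $w>0$ on $\R\times S$, we can take for $f_*$ the function $-\chi_*(y)\big(1-\mathcal H(y,u+\psi(y))\big)$, smoothly cut off in the region $u+\psi(y)<0$.
\end{proof}

We set $f:=f^c+f_*$. Then \eqref{growth} holds, $\hat f$ is bounded and globally Lipschitz, and $u$ is a bounded full solution of \eqref{mu}. Since $\hat f$ is bounded, the semiflow has a bounded absorbing set. By \eqref{fk}, $|f(x,u)|$ is dominated by a fixed function in $L^2(\Omega)$. Rellich's theorem and dominated convergence show that $\hat f$ maps bounded subsets of $H^1_0(\Omega)$ to relatively compact subsets of $L^2(\Omega)$. Thus, for data in a bounded set, the first term in \eqref{mild} decays uniformly and the second stays in a compact set. These properties imply the existence of a compact global attractor $\mathcal A$ \cite[Ch.~I, Theor.~1.1]{Tem}. It contains every bounded full solution. Part (1) of Theorem \ref{th2} is proved, and it remains to show that $u$ is unbounded in $L^q$.

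\subsection*{Reduction to the eigenfunctions}
For $l\in\Z$, $j\ge0$ and $t\ge0$ define
\[
G_{l,j}:=\frac{\langle F_j,e_l\rangle}{\mu\lambda_l\|e_l\|^2},\qquad W_j(t,y):=\frac{u(t,N^{-j}y)}{\alpha^j\phi(y)}\quad(y\in D_0).
\]
A change of variables gives
\begin{equation}\label{Glj}
G_{l,j}=\kappa^{1+j-l}\int\chi^0\,\frac{e_{l-j}}{e_0}\,g(W_j)\,d\tau .
\end{equation}
By \eqref{D0} and \eqref{off}, $|G_{l,j}|\le C2^{-|l-j|}$, with an extra factor $\lambda^{-1}$ if $l-j\notin\{0,1\}$. Let $z_l$ solve
\begin{equation}\label{z}
\dot z_l=-\mu z_l-i\mu e^{-i\lambda_lt}\sum_{j\ge0}G_{l,j},\qquad z_l(0)=-\frac{\langle\chi_*,e_l\rangle}{\lambda_l^2\|e_l\|^2},
\end{equation}
and put $X_l:=\re(z_le^{i\lambda_lt})$. We have $z_0(0)=-K$ and
\[
|z_l(0)|\le C(N/\alpha)^l\sup_{y\in S}|\phi(N^ly)| .
\]
Hence $z_1(0)=o(1)$, since $\sin(9N\lambda)=0$, and $|z_l(0)|\le C\lambda^{-1}2^{-|l|}$ for $l\ne0,1$. It follows that
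\begin{equation}\label{slow}
|z_l|\le C,\qquad|\dot z_l|\le C\mu\qquad(l\in\Z,\ t\ge0).
\end{equation}

\begin{Lemma}\label{modes}
There is $t_*\ge0$, independent of $\mu$, such that for small $\mu$
\[
\Big|u(t)-\sum_{l\in\Z}X_l(t)e_l\Big|\le\lambda^{-1}\alpha^k\quad\text{on }D_k,\qquad k\ge0,\ t\ge t_* .
\]
\end{Lemma}
\begin{proof}
\emph{Step 1: local energies.} Let $d_k:=\rho^{-k}\sup_{t\ge0}\|1_{D_k}u'(t)\|$, which is finite. The chain rule gives $\|F_j'\|\le C_\lambda\mu(N\rho)^j(1+d_j)$, so by \eqref{en}
\begin{equation}\label{Luj}
\|L_\Omega u_j\|\le C_\lambda(N\rho)^j(1+d_j).
\end{equation}
By \eqref{rad}, $\|1_{D_k}v'\|\le CN^{-k}\|L_\Omega v\|$. Given an integer $I\ge1$, we use this for $u^*$ and for the $u_j$ with $j<k-I$, and we use \eqref{uj} for the other $j$. Since $N\rho>2$, we obtain
\[
d_k\le C_\lambda\rho^{-I}+C_\lambda\sum_{0\le j<k-I}2^{j-k}(1+d_j).
\]
Choose $I$ with $C_\lambda2^{-I}\le\frac12$. Induction on $k$ shows that $d_k\le C_\lambda$ for all $k$.

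\emph{Step 2: distant scales.} By \eqref{z}, $\sum_lX_le_l=p_*+\sum_{j\ge0}p_j$, where $p_*$ and $p_j$ are the projections on the pure point subspace of
\[
e^{-\mu t}U_0(t)\qquad\text{and}\qquad\int_0^t\SS_\infty(t-s)F_j(s)\,ds,
\]
respectively. The coefficient of $e_l$ is $O(2^{-|l|})$ in $p_*$ and $O(2^{-|l-j|})$ in $p_j$. On $D_k$ we have $|e_l|\le C2^{-|l-k|}\alpha^k$. Also, by \eqref{rad}, \eqref{uj} and \eqref{Luj}, we have there $|u^*|\le C_\lambda$ and $|u_j|\le C_\lambda\min\{\alpha^k\rho^{j-k},\alpha^j\}$. Therefore, on $D_k$,
\begin{align*}
|u_j-p_j|&\le C_\lambda(1+|j-k|)2^{-|j-k|}\alpha^k,\\
|u^*-p_*|&\le C_\lambda(1+k)2^{-k}\alpha^k .
\end{align*}
So it suffices to make $\alpha^{-k}|u_j-p_j|$ arbitrarily small on $D_k$ for each fixed value of $k-j$, uniformly in $j$ and $t$, and to do the same with $|u^*-p_*|$ for each fixed $k$.

\emph{Step 3: neighbouring scales.} Let $P_{ac}$ be the absolutely continuous projection of $L$. By the Riemann--Lebesgue lemma, $\langle e^{is\Lambda}P_{ac}F_1,F_2\rangle\to0$ as $|s|\to\infty$, uniformly for $F_1,F_2$ in compact subsets of $H$. So the absolutely continuous part of $U_0(t)$ tends to $0$ uniformly on $D_k$ as $t\to\infty$. Together with Lemma \ref{lin}, this makes $|u^*-p_*|$ small on $D_k$ for $t\ge t_*$ and small $\mu$.

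Next write $F_j(t,y)=\mu(N\alpha)^j\tilde F_j(t,N^jy)$. By Step 1 the functions $\tilde F_j(t)$ are bounded in $H^1_0(D_0)$, so they lie in a compact set $\mathcal K\subset H$ independent of $j$, $t$ and $\mu$. For $n\in\Z$, the function
\[
\Delta_n(s):=\sup\big\{|\langle\sin(s'\Lambda)P_{ac}F,\kk_y\rangle|:\ s'\ge s,\ F\in\mathcal K,\ y\in D_n\big\}
\]
is bounded, nonincreasing, and tends to $0$ at infinity. The dilation invariance of $b$ gives
\[
(\SS_\infty(s)P_{ac}F_j)(y)=\mu\alpha^je^{-\mu s}\langle\sin(N^js\Lambda)P_{ac}\tilde F_j,\kk_{N^jy}\rangle .
\]
Using also \eqref{ball}, we find that on $D_k$, with $n=k-j$,
\[
\alpha^{-k}|u_j-p_j|\le C_\lambda\rho^{-n}e^{-1/\mu}+\alpha^{-n}\int_0^\infty\mu e^{-\mu s}\Delta_n(s)\,ds .
\]
For fixed $n$, this tends to $0$ as $\mu\to0$.
\end{proof}

\subsection*{The averaged system}
For $k\ge0$ and $s\ge0$, let $\zeta_k(s)$ be the mean of $z_k$ over the interval $I(s):=t_*+s/\mu+[0,2\pi/\lambda]$. Put $\zeta_{-1}:=0$.

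\begin{Lemma}\label{aver}
For large $\lambda$ and small $\mu$ we have $|\zeta_0(0)|\ge100$ and, for all $k\ge0$ and $s\ge0$, $|\zeta_k|\le2K$ and
\begin{equation}\label{zeta}
\frac{d\zeta_k}{ds}=(-1+B_k)\zeta_k-i\Phi(\zeta_{k-1})+r_k,
\end{equation}
where $|B_k(s)|\le0.01$, $|\im B_k(s)|\le0.01/N$ and $|r_k(s)|\le0.01/N$.
\end{Lemma}
\begin{proof}
By \eqref{slow}, $|z_k(t)-\zeta_k(s)|\le C\mu$ on $I(s)$, and $|\zeta_k(0)-z_k(0)|\le C_\lambda\mu$. So $|\zeta_0(0)|\ge100$ and $\sup_k|\zeta_k(0)|\le K+1$. The function $\sup_k|\zeta_k(s)|$ is continuous, again by \eqref{slow}. We work on an interval $[0,\bar s]$ on which it is at most $2K$.

By Lemma \ref{modes}, \eqref{D0} and \eqref{off},
\begin{equation}\label{W}
W_k=X_k+\varpi(\tau)X_{k+1}+o(1),
\end{equation}
uniformly in $k\ge0$, $t\ge t_*$ and $|\tau|\le1$. We insert this in \eqref{Glj} and use \eqref{dipole}. It follows that $\sum_jG_{k,j}$ differs by at most $1/(200N)+o(1)$ from
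\[
g(X_{k-1})+\kappa g'(X_k)X_{k+1},
\]
where the first term is omitted for $k=0$.

Now we average \eqref{z} over $I(s)$. In the last expression we replace each $z_j(t)$ by $\zeta_j(s)$, at the cost of an error $O(\mu)$. The interval $I(s)$ consists of whole periods of every $e^{i\lambda_jt}$, $j\ge0$. So \eqref{means} yields \eqref{zeta}, with the stated bound on $r_k$ and with
\[
B_k=\kappa\big(w_2N\Gamma(r)/r^2-iw_1\Gamma'(r)/r\big),\qquad r=|\zeta_k|,\quad|w_1|,|w_2|\le2K .
\]
Here $B_k=0$ if $r\le1$. Thus $|\re B_k|\le2K^2\rho^2=0.0032$ and $|\im B_k|\le4K^2\rho^2/N=0.0064/N$.

Finally, \eqref{zeta} gives $\frac d{ds}|\zeta_k|\le-0.99|\zeta_k|+K+0.01$, so $|\zeta_k|\le1.1K$ on $[0,\bar s]$. By continuity, $\bar s$ can be taken arbitrarily large.
\end{proof}

\begin{Lemma}\label{casc}
For every $k\ge0$ there is $s_k\ge0$ such that $|\zeta_k(s_k)|\ge100$ and $|\zeta_{k-1}(s)|\le1$ for all $s\ge s_k$.
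\end{Lemma}
\begin{proof}
Take $s_0=0$, and suppose that $s_k$ has been found. For $s\ge s_k$ we have $\Phi(\zeta_{k-1})=0$. So, wherever $|\zeta_k|\ge1$,
\[
-1.02\le\frac d{ds}\log|\zeta_k|\le-0.98,\qquad\Big|\frac d{ds}\arg\zeta_k\Big|\le\frac{0.02}N .
\]
Hence $|\zeta_k|$ reaches the value $1$ at a time $s_{k+1}\ge s_k+(\log100)/1.02>s_k+4$, and it never exceeds $1$ afterwards. On $[s_{k+1}-4,s_{k+1}]$ the angle $N\arg\zeta_k$ varies by at most $0.08$. On $[s_{k+1}-4,s_{k+1}-1]$ we have $|\zeta_k|\ge e^{0.98}>2$, so $\Gamma(|\zeta_k|)=K$.

We apply the variation of constants formula to $\zeta_{k+1}$ on $[s_{k+1}-4,s_{k+1}]$, treating $B_{k+1}\zeta_{k+1}+r_{k+1}$ as an error. Since $\Gamma\ge0$,
\[
|\zeta_{k+1}(s_{k+1})|\ge K\cos(0.08)(e^{-1}-e^{-4})-2Ke^{-4}-0.01(2K+1)>100 .\qedhere
\]
\end{proof}

We can now finish the proof. By Lemma \ref{casc}, for each $k$ there is a time $t\in I(s_k)$ with $X_k(t)\ge99$. For $|\tau|\le\varsigma$, \eqref{W} gives $W_k\ge99-3K/100-1\ge10$ at this time. By \eqref{D0}, $u(t)\ge\alpha^k$ on a spherical shell of volume at least $C_\lambda^{-1}N^{-3k}$. Therefore
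\[
\sup_t\|u(t)\|_{L^q}^q\ge C_\lambda^{-1}(\alpha^qN^{-3})^k\qquad\text{for every }k\ge0,
\]
and the supremum is infinite by \eqref{N}. Since $q\le12$, Lemma \ref{L12} shows that $\mathcal A$ is not a bounded subset of $Z_1$. Theorem \ref{th2} is proved.

\section{An application: the singular limit}

Bounds uniform in $\epsilon$ were used in \cite{HR1,P} to prove upper semicontinuity of attractors at $\epsilon=0$. By Theorem \ref{th1}, the same argument now applies to Lipschitz nonlinearities and to bounded invariant sets.

\begin{Corol}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Let $\epsilon_n\to0$, and let $(u_n,v_n)$ be full solutions of \eqref{eq} with $\epsilon=\epsilon_n$, satisfying \eqref{R} with a common $R$. Suppose that $\{u_n(t)\}_n$ is relatively compact in $L^2(\Omega)$ for each $t$; this is automatic if $\Omega$ is bounded. Then a subsequence converges in $Z_0$, locally uniformly in $t$, to $(u,u_t)$, where $u$ is a full solution of $u_t+\A u=\hat f(u)$.
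\end{Corol}
\begin{proof}
By Theorem \ref{th1}, the $u_n$ are uniformly bounded in $D(\A)$ and uniformly Lipschitz into $H^1_0$. Since $\|w\|_1^2\le\|\A w\|\,\|w\|$, the Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly in $H^1_0$ to some $u$. We also have $\|\epsilon_n\partial_tv_n\|\le(\epsilon_n\tilde R)^{1/2}$. Hence
\[
v_n=\hat f(u_n)-\A u_n-\epsilon_n\partial_tv_n\to\hat f(u)-\A u
\]
locally uniformly in $H^{-1}$. As the $v_n$ are bounded in $H^1_0$, the convergence holds in $L^2$ by interpolation, and the limit is $u_t$.
\end{proof}

\end{document}
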